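# A short proof that σ-entangled linear orders exist at arbitrarily large successor cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved in ZFC that for every infinite σ there are σ-entangled linear orders of arbitrarily large successor cardinality. We give a proof that uses a single lexicographic order and avoids the $\aleph_{\omega_4}$ theorem, covering numbers and pcf generators. The only result quoted from pcf theory is the existence of scales. The same construction gives Shelah's Boolean algebras with neither large chains nor large sets of pairwise incomparable elements.

## 1. Introduction

A linear order $(L,\prec)$ of cardinality $\lambda$ is **σ-entangled** if the following holds. Whenever $\eta<\sigma$, $u\subseteq\eta$, and $f^\varepsilon_\alpha\in L$ ($\varepsilon<\eta$, $\alpha<\lambda$) are pairwise distinct, there are $\alpha<\beta<\lambda$ such that
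$$f^\varepsilon_\alpha\prec f^\varepsilon_\beta\iff\varepsilon\in u\qquad(\varepsilon<\eta).$$

The main theorem of [9], the concluding result of its §3, is the following.

**Theorem A (Shelah).** *For every infinite cardinal σ there are arbitrarily large successor cardinals λ for which there is a σ-entangled linear order of cardinality λ.*

### Previous work

Entangled orders were introduced by Abraham and Shelah [2]. For $\sigma=\aleph_0$, Bonnet–Shelah [3] and Todorčević [10] constructed them in cardinality $\operatorname{cf}(2^{\aleph_0})$, and Shelah [8] constructed them from scales. Shafir–Shelah [6] and Inamdar–Rinot [5] give further sufficient conditions for their existence.

The only proof of Theorem A that I know is the original one. It combines three constructions [9, 3.1–3.3]: entangled sequences of orders from a scale, an entangled order from a scale lying below a power $2^\kappa$, and a lifting of entangled sequences along a second scale. Besides the existence of scales and the Engelking–Karłowicz theorem, it quotes:

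- the covering-number form of the $\aleph_{\omega_4}$ theorem [8, IX §4];
- the "cov versus pp" theorem [8, II 5.4];
- the structure theorems [8, II 3.5] and [8, VIII 1.1].

### What is new

We prove Theorem A in the following more explicit form.

**Theorem B.** *Let $\mu=\beth_\mu$ be singular, and let $\sigma=\operatorname{cf}\mu$. There is a σ-entangled linear order whose cardinality λ is a successor cardinal with*
$$\mu<\lambda\le 2^\mu\quad\text{and}\quad\lambda<\aleph_{\mu^{++}}.$$

This implies Theorem A. By increasing σ we may assume it is regular, and then there are arbitrarily large singular fixed points of the beth function of cofinality σ.

The proof has one construction and does not use entangled sequences. It quotes none of the results in the list above, nor the Engelking–Karłowicz theorem. The work of the $\aleph_{\omega_4}$ theorem is done by a short counting argument (§5), which is available because μ is a strong limit. Beyond elementary set theory we use only the following standard fact.

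**Scale theorem** (Shelah [8, II 2.1]; see also [1, §2]). *If χ is a singular cardinal of uncountable cofinality, there is a club $C\subseteq\chi$ of cardinals such that $\prod_{\nu\in C}\nu^+$ has a scale of length $\chi^+$ modulo the bounded sets.*

Section 6 derives the companion theorem [9, 4.3] on Boolean algebras. The finer local results and the ultraproduct results of [9] are not treated here.

Several ideas are borrowed. Ordering a scale lexicographically, with reversals at chosen nodes, is Shelah's. The coding in §3 is Hausdorff's construction of an independent family. The two lemmas of §4 are elementary cases of results of Shelah [7, Ch. XIII] (see also [4]), and we prove them in full. The closing-off in §5 is adapted from the club-guessing step in the proof of the $\aleph_{\omega_4}$ theorem.

## 2. Thin families and the proof of Theorem B

Fix μ and σ as in Theorem B, and put $\Omega=\aleph_{\mu^{++}}$. Then $\operatorname{cf}\Omega=\mu^{++}$. Since μ is a strong limit of cofinality σ, we have $\mu^{<\sigma}=\mu$ and $(\mu^+)^{<\sigma}=\mu^+$. Fix an increasing sequence $\langle\kappa_i:i<\sigma\rangle$ of regular cardinals with limit μ such that
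$$\sigma<\kappa_0\qquad\text{and}\qquad 2^{2^{\kappa_i}}\le\kappa_{i+1}.$$

For a set $b$ of infinite regular cardinals, $\prod b$ is the set of functions $f$ on $b$ with $f(\tau)<\tau$ for all $\tau\in b$. The relations $\le$ and $<$ on $\prod b$ are pointwise, and *cofinal* refers to $\le$. We write $f<^*g$ if $f<g$ on a nonempty final segment of $b$. A set of functions is *bounded* if it has a $<^*$-upper bound. A *scale* is a $<^*$-increasing sequence such that every member of $\prod b$ is $<^*$ some term. We write $f{\restriction}\tau$ for $f{\restriction}(b\cap\tau)$, and $F{\restriction}x=\{f{\restriction}x:f\in F\}$.

**Definition.** A **thin family** is a cofinal set $F\subseteq\prod a$, where $a$ is a set of regular cardinals above σ of order type μ, such that
$$|F{\restriction}\tau|^{<\sigma}<\tau\qquad\text{for all }\tau\in a.$$

**Proposition 1.** *If $F\subseteq\prod a$ is thin and $|F|\le2^\mu$, then some $L\subseteq F$ of regular cardinality $\lambda>\sup a$ carries a σ-entangled linear order.*

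**Proposition 2.** *There is a thin family of cardinality less than Ω.*

*Proof of Theorem B.* Let $a=\{\beth_{\xi+1}^+:\sigma\le\xi<\mu\}$. The whole product $\prod a$ is thin, because for $\tau=\beth_{\xi+1}^+$ we have
$$\Big|\prod(a\cap\tau)\Big|^{<\sigma}\le(2^{\beth_\xi})^{|\xi|}=\beth_{\xi+1}<\tau .$$
Its cardinality is at most $2^\mu$. Together with Proposition 2, this shows that a thin family $F$ of least cardinality satisfies both $|F|\le2^\mu$ and $|F|<\Omega$.

Proposition 1 gives a σ-entangled order of regular cardinality λ with $\mu<\lambda\le|F|$. If λ were a limit cardinal, then $\lambda>\mu^{++}$, and regularity would give $\lambda=\aleph_\lambda>\Omega$. So λ is a successor. ∎

## 3. The order: proof of Proposition 1

**Lemma 3.** *Let $b$ be a nonempty set of regular cardinals with no maximum and with $|b|<\min b$. Let $G\subseteq\prod b$ be cofinal.*

1. *$G$ contains an unbounded $<^*$-increasing sequence $\langle f_\alpha:\alpha<\lambda\rangle$ of regular length $\lambda>\sup b$.*
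2. *If $2^{|b|}<\min b$, then $\langle f_\alpha{\restriction}c:\alpha<\lambda\rangle$ is a scale for some cofinal subset $c$ of $b$.*

*Proof.* (1) Let $\{g_\alpha:\alpha<\lambda\}$ be an unbounded set of least cardinality. Recursively choose $f_\alpha\in G$ that is $<^*$-above $g_\alpha$ and all earlier $f_\beta$. Every cofinal subsequence is unbounded, so λ is regular. Taking pointwise suprema on a final segment of $b$ shows that any set of fewer than $\sup b$ functions is bounded. As $\sup b$ is singular, $\lambda>\sup b$.

(2) Otherwise, for each cofinal $c\subseteq b$ choose $g_c\in\prod c$ that is not $<^*$ any $f_\alpha{\restriction}c$. Since $2^{|b|}<\min b$, some $g\in\prod b$ satisfies $g_c<g{\restriction}c$ for all these $c$. By unboundedness there is α such that $c=\{\tau:g(\tau)\le f_\alpha(\tau)\}$ is cofinal in $b$. Then $g_c<f_\alpha{\restriction}c$, a contradiction. ∎

Now let $F\subseteq\prod a$ be thin, with $|F|\le2^\mu$.

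**Step 1: the set $L$.** Choose bounded subsets $b_i$ ($i<\sigma$) of $a$, each lying above the preceding ones, such that $b_i$ has order type $\kappa_{i+1}$ and $\min b_i>2^{\kappa_{i+1}}$. Their union has size μ, so it is cofinal in $a$.

By Lemma 3, after shrinking $b_i$ to a cofinal subset, $F{\restriction}b_i$ contains a scale $\langle s^i_\gamma:\gamma<\lambda_i\rangle$ of regular length $\lambda_i>\sup b_i$. For $i<j$, thinness gives $\lambda_i\le|F{\restriction}b_i|<\min b_j<\lambda_j$.

For $f\in F$, define $\hat f\in\prod_{i<\sigma}\lambda_i$ by
$$\gamma<\hat f(i)\iff s^i_\gamma<^*f{\restriction}b_i .$$
Since $F$ is cofinal in $\prod a$, the functions $\hat f$ are cofinal in $\prod_i\lambda_i$. By Lemma 3(1) there is $L=\{f_\alpha:\alpha<\lambda\}\subseteq F$ such that $\langle\hat f_\alpha:\alpha<\lambda\rangle$ is $<^*$-increasing and unbounded, where λ is regular and $\lambda>\sup_i\lambda_i=\sup a$. This set has the following property.

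> **(U)** For every $g\in\prod a$ there is $L_0\subseteq L$ of size less than λ such that, whenever $K\subseteq L\setminus L_0$ and $|K|<\sigma$, there are arbitrarily large $i<\sigma$ for which all members of $K$ exceed $g$ on a common final segment of $b_i$.

To see this, choose $h(i)<\lambda_i$ with $g{\restriction}b_i<^*s^i_{h(i)}$. Choose α such that $h(i)\le\hat f_\alpha(i)$ for arbitrarily large $i$, and put $L_0=\{f_\gamma:\gamma\le\alpha\}$. Given $K$, the regularity of σ shows that every sufficiently large such $i$ satisfies $h(i)<\hat f(i)$ for all $f\in K$. For these $i$ we have $g{\restriction}b_i<^*f{\restriction}b_i$ for all $f\in K$. One final segment works for all of $K$, since $|K|<\kappa_{i+1}$.

**Step 2: the order.** There are at most $2^\mu$ restrictions $f{\restriction}\tau$ with $f\in F$ and $\tau\in a$. Let $e$ map them injectively to subsets of μ. For $f\in F$ and $i<\sigma$, put
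$$c_i(f)=\big\langle e(f{\restriction}\min b_j)\cap\kappa_i:\ j\le i\big\rangle .$$
This code has three properties:

- $c_i(f)$ depends only on $f{\restriction}\min b_i$;
- $c_i$ takes at most $2^{\kappa_i}$ values;
- if $f\ne f'$, then $c_i(f)\ne c_i(f')$ for all sufficiently large $i$.

As $2^{2^{\kappa_i}}\le\kappa_{i+1}$, we can list the subsets of the range of $c_i$ as $\langle Y_\tau:\tau\in b_i\rangle$, each occurring cofinally often.

Suppose that $f,f'\in L$ first differ at τ and that $f(\tau)<f'(\tau)$. Put $f\prec f'$ if τ lies in some $b_i$ and $c_i(f)\in Y_\tau$. Otherwise put $f'\prec f$. The choice depends only on the common restriction $f{\restriction}\tau$. So ≺ is a lexicographic order that uses the usual order or its reverse at each node, and hence it is linear.

**Step 3: entangledness.** Let $\eta<\sigma$, let $u\subseteq\eta$, and let $f^\varepsilon_\alpha\in L$ ($\varepsilon<\eta$, $\alpha<\lambda$) be pairwise distinct.

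For $\tau\in a$, let $A_\tau$ be the set of $\alpha<\lambda$ at which the tuple $\langle f^\varepsilon_\alpha{\restriction}\tau:\varepsilon<\eta\rangle$ occurs for the first time. By thinness $|A_\tau|<\tau$, so
$$g(\tau)=\sup\{f^\varepsilon_\alpha(\tau):\alpha\in A_\tau,\ \varepsilon<\eta\}$$
defines a member of $\prod a$.

Take $L_0$ from (U), and choose β such that no $f^\varepsilon_\beta$ lies in $L_0$. By (U) there is $i$ such that all the $f^\varepsilon_\beta$ exceed $g$ on a final segment of $b_i$, with $i$ so large that the codes $c_i(f^\varepsilon_\beta)$, $\varepsilon<\eta$, are distinct. In this final segment choose τ with
$$Y_\tau=\{c_i(f^\varepsilon_\beta):\varepsilon\in u\}.$$
Let $\alpha\in A_\tau$ be the first index with the same tuple of restrictions to τ as β. For every $\varepsilon<\eta$,
$$f^\varepsilon_\alpha{\restriction}\tau=f^\varepsilon_\beta{\restriction}\tau\qquad\text{and}\qquad f^\varepsilon_\alpha(\tau)\le g(\tau)<f^\varepsilon_\beta(\tau).$$
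Ignoring the trivial case $\eta=0$, it follows that $\alpha<\beta$. By the choice of τ, $f^\varepsilon_\alpha\prec f^\varepsilon_\beta$ exactly when $\varepsilon\in u$. ∎

## 4. Two classical counting lemmas

For a nonempty set $b$ of regular cardinals, put
$$\pi(b)=\sup\Big\{\operatorname{cf}\big(\textstyle\prod b/D\big):D\text{ is an ultrafilter on }b\Big\}.$$
Principal ultrafilters are allowed, so $\pi(b)\ge\min b$. Also $\pi(b)\le|G|$ for every cofinal $G\subseteq\prod b$.

**Lemma 4.** *Let $a$ be a set of regular cardinals above $\mu^+$. Let $\mathcal B$ be a family of at most $\mu^+$ nonempty subsets of $a$, each of size less than μ. Then there is a cofinal $F\subseteq\prod a$, closed under pointwise suprema of $<$-increasing $\mu^+$-sequences, such that $|F{\restriction}b|\le\pi(b)$ for all $b\in\mathcal B$.*

*Proof.* Each $b\in\mathcal B$ carries fewer than μ ultrafilters. For each such ultrafilter $D$, take a well-ordered cofinal subset of the linear order $\prod b/D$ of least order type. Add the suprema of its nonempty initial segments, whenever these exist. The resulting set $E_D$ has size at most $\pi(b)$ and is closed under existing suprema. Writing $[f]_D$ for the class of $f{\restriction}b$, put
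$$F=\Big\{f\in\prod a:\ [f]_D\in E_D\text{ for all these }D\Big\}.$$

Let $f$ be the pointwise supremum of a $<$-increasing sequence $\langle f_\xi:\xi<\mu^+\rangle$ in $\prod a$. Then $f\in\prod a$, and $[f]_D=\sup_\xi[f_\xi]_D$ for each $D$. Indeed, if $g<f$ on a subset of $b$, then $g<f_\xi$ on that subset for a single ξ, because $|b|<\mu^+$. Hence $F$ is closed as required.

There are at most $\mu^+$ ultrafilters $D$ to consider. So, starting from any $f_0$, we can build such a sequence in which, for every $D$ and ξ, some member of $E_D$ lies between $[f_\xi]_D$ and $[f_{\xi+1}]_D$. Its supremum belongs to $F$. Hence $F$ is cofinal.

Finally, fix $b\in\mathcal B$. Choose $R\subseteq\prod b$ of size at most $\pi(b)$ containing a representative of each member of $E_D$, for each $D$ on $b$. If $f\in F$, then every ultrafilter on $b$ contains one of the sets $\{\tau\in b:f(\tau)=r(\tau)\}$ with $r\in R$. Therefore finitely many of these sets cover $b$, and $f{\restriction}b$ is pieced together from finitely many members of $R$. This gives $|F{\restriction}b|\le\pi(b)\cdot2^{|b|}=\pi(b)$. ∎

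The next lemma is an instance of Shelah's 1982 bound on cardinal exponentiation. It is trivial when $\sigma=\aleph_0$.

**Lemma 5.** *If $\nu<\Omega$, then $\nu^{<\sigma}<\Omega$.*

*Proof.* We may assume $\nu\ge\mu^+$. It suffices to show that $\nu^\theta<\Omega$ for each infinite $\theta<\sigma$. Let $a$ be the set of regular cardinals in $(\mu^+,\nu^+]$, and let $\mathcal B$ be the family of its nonempty subsets of size at most θ. Both $a$ and $\mathcal B$ have size at most $\mu^+$.

*Claim: $\pi(b)<\Omega$ for each $b\in\mathcal B$.*

Otherwise, since $b$ carries fewer than μ ultrafilters, $\operatorname{cf}(\prod b/D)\ge\Omega$ for some $D$. Let $\lambda\in(\mu,\Omega)$ be regular. Choose a $<_D$-increasing sequence $\langle f_\alpha:\alpha<\lambda\rangle$ of nowhere zero functions in $\prod b$. Take an elementary submodel $M$ of a sufficiently large $H(\vartheta)$, of size $2^\theta$ and closed under θ-sequences, that contains this sequence, $D$, $b$ and all members of $b$.

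Put $\beta=\sup(M\cap\lambda)<\lambda$. For $\tau\in b$, let $g(\tau)\le\tau$ be the least ordinal of $M$ that is at least $f_\beta(\tau)$. Then $g\in M$, and $f_\alpha<_Dg$ for all $\alpha\in M\cap\lambda$. If $h\in M$ and $h<_Dg$, then $h<_Df_\beta$, because the values of $h$ lie in $M$. By elementarity, every $f_\alpha$ is $<_Dg$, and every $h<_Dg$ is $<_D$ some $f_\alpha$. Thus
$$\lambda=\operatorname{cf}\Big(\prod_{\tau\in b}g(\tau)/D\Big)=\operatorname{cf}\Big(\prod_{\tau\in b}\operatorname{cf}(g(\tau))/D\Big).$$
There are $\mu^{++}$ choices of λ, but at most $(\mu^+)^\theta=\mu^+$ possible functions $\tau\mapsto\operatorname{cf}(g(\tau))$. This contradiction proves the claim.

Take $F$ from Lemma 4. By the claim, $G=\bigcup_{b\in\mathcal B}F{\restriction}b$ has size less than Ω. We shall assign to each $t\in G$ a set $S(t)$ of size $\mu^+$ so that every $x\in[\nu]^\theta$ is contained in some $S(t)$. This gives $\nu^\theta\le|G|\cdot(\mu^+)^\theta<\Omega$.

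For each $\beta<\nu^+$, fix a bijection $e_\beta:|\beta|\to\beta$. If $\operatorname{cf}\beta=\mu^+$, fix a club $C_\beta\subseteq\beta$ of size $\mu^+$; otherwise put $C_\beta=\varnothing$. Call $N\subseteq\nu^+$ a *hull* if $\mu^+\subseteq N$ and $N$ is closed under $e_\beta$ and $e_\beta^{-1}$ for all $\beta\in N$. Let $S(t)$ be the least hull containing $C_{t(\tau)}$ for all $\tau\in\operatorname{dom}t$.

Given $x$, build a continuous increasing chain $\langle N_\xi:\xi<\mu^+\rangle$ of hulls of size $\mu^+$ with $x\subseteq N_0$, as follows. Given $N_\xi$, put $s_\xi(\tau)=\sup(N_\xi\cap\tau)$ for $\tau\in a$. Choose $f_\xi\in F$ with $s_\xi<f_\xi$, and include the ranges of $s_\xi$ and $f_\xi$ in $N_{\xi+1}$.

Let $N=\bigcup_\xi N_\xi$. Since $s_\xi<f_\xi\le s_{\xi+1}$, the function $f=\sup_\xi s_\xi=\sup_\xi f_\xi$ belongs to $F$. For each τ, the ordinals $s_\xi(\tau)$ form a club of order type $\mu^+$ in $f(\tau)$, and they lie in $N$. So $N\cap C_{f(\tau)}$ is unbounded in $f(\tau)$.

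We show by induction on $\gamma\in N$ that $\gamma\in S(f{\restriction}b)$ for some finite $b\in\mathcal B$. This is clear for $\gamma<\mu^+$. Otherwise let $\tau=|\gamma|^+\in a$. Since $\gamma<f(\tau)$, there is $\beta\in N\cap C_{f(\tau)}$ above γ. Then $\gamma'=e_\beta^{-1}(\gamma)$ lies in $N$, and $\gamma'<|\beta|=|\gamma|\le\gamma$. By induction $\gamma'\in S(f{\restriction}b)$ for some finite $b$. Hence $\gamma=e_\beta(\gamma')\in S(f{\restriction}(b\cup\{\tau\}))$.

Taking the union of these finite sets over $\gamma\in x$, we get $b\in\mathcal B$ with $x\subseteq S(f{\restriction}b)$. ∎

## 5. A small thin family: proof of Proposition 2

**Step 1: short sets.** For each $\delta<\mu^+$, fix an injection $p_\delta:\delta\to\mu$. Call $y\subseteq\mu^+$ *short* if for some δ we have $y\subseteq\delta$ and $p_\delta[y]$ is bounded in μ. Since μ is a strong limit, there are only $\mu^+$ short sets. They have the following property.

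> **(†)** Every unbounded $C\subseteq\mu^+$ has a subset $X$ of order type μ all of whose proper initial segments are short.

Indeed, choose subsets $C_i\subseteq C$ of order types $\kappa_i$ ($i<\sigma$), each above the preceding ones, and let $\delta<\mu^+$ be above them all. Since $\kappa_i$ is regular and greater than $\operatorname{cf}\mu$, there is $X_i\subseteq C_i$ of size $\kappa_i$ on which $p_\delta$ is bounded. Put $X=\bigcup_iX_i$. A proper initial segment of $X$ meets fewer than σ of the $X_i$, so it is short.

**Step 2: closing off.** We choose a continuous strictly increasing sequence $\langle\chi_\xi:\xi<\mu^+\rangle$ of cardinals in $[\mu^+,\Omega)$. Writing $a(y)=\{\chi_\zeta^+:\zeta\in y\}$, we require:
$$\text{if }y\subseteq\xi+1\text{ is nonempty and short, and }\pi(a(y))<\Omega,\text{ then }\ \pi(a(y))^{<\sigma}\le\chi_{\xi+1}.\tag{$*$}$$
This is possible by Lemma 5, because there are only $\mu^+$ short sets and $\operatorname{cf}\Omega=\mu^{++}$. The supremum χ of the sequence is less than Ω and is singular of cofinality $\mu^+$.

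**Step 3: a product of small cofinality.** A scale remains a scale when restricted to a cofinal set of coordinates. So the scale theorem gives an unbounded $C\subseteq\mu^+$ and a scale $\langle s_\alpha:\alpha<\chi^+\rangle$ in $\prod a(C)$. We may assume that $C$ contains none of its limit points.

Choose sets $X_\rho\subseteq C$ ($\rho<\mu^+$) as in (†), each above the preceding ones. We claim that for some ρ the $\chi^+$ functions $s_\alpha{\restriction}a(X_\rho)$ are pointwise cofinal in $\prod a(X_\rho)$.

If not, choose for each ρ a function $h_\rho\in\prod a(X_\rho)$ that is not $\le$ any $s_\alpha{\restriction}a(X_\rho)$. Let $h\in\prod a(C)$ extend all the $h_\rho$. Some $s_\alpha$ exceeds $h$ on a final segment of $a(C)$. That segment contains some $a(X_\rho)$, a contradiction.

**Step 4: the family.** Fix such a set $X=X_\rho$, and put $a=a(X)$. Apply Lemma 4 to $a$ and the family of its nonempty proper initial segments. By Step 3 we can shrink the resulting $F$ to a cofinal set of size at most $\chi^+<\Omega$.

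To check thinness, let $\tau=\chi_\xi^+\in a$ and $y=X\cap\xi$. If $y$ is empty, then $|F{\restriction}\tau|=1$. Otherwise $y$ is short, $\sup y<\xi$, and $\pi(a(y))\le\chi^+<\Omega$ by Step 3. So $(*)$, applied at $\sup y$, gives
$$|F{\restriction}\tau|^{<\sigma}\le\pi(a(y))^{<\sigma}\le\chi_\xi<\tau .$$
Thus $F$ is thin. ∎

This completes the proof of Theorems A and B.

## 6. Boolean algebras

**Corollary** (Shelah [9, 4.3]). *For arbitrarily large successor cardinals λ there is a Boolean algebra of cardinality λ in which every chain, and every set of pairwise incomparable elements, has size less than λ.*

*Proof.* Take $(L,\prec)$ and λ from the proof of Theorem B, with the notation of §3. Choose $E\subseteq a$ that splits each of the cofinal sets $\{\tau\in b_i:Y_\tau=Y\}$ into two cofinal parts. In Step 3 of §3, the common point τ of first difference can then be chosen inside $E$ or outside $E$, as we wish.

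Write $f\sqsubseteq f'$ if either $f=f'$, or $f\prec f'$ and their first difference lies in $E$. This is a lexicographic partial order. Let $B$ be the algebra of subsets of $L$ generated by the sets $Z(f)=\{g\in L:g\sqsubseteq f\}$. These sets are distinct, so $|B|=\lambda$.

Let $x_\alpha\in B$ ($\alpha<\lambda$) be distinct. There are at most $\sup a<\lambda$ restrictions $f{\restriction}\tau$ with $f\in L$ and $\tau\in a$. So, by the Δ-system lemma and the regularity of λ, we may assume the following.

- $x_\alpha=p(Z(f^0_\alpha),\dots,Z(f^{m-1}_\alpha))$ for a fixed Boolean term $p$.
- For some $n\le m$, the $f^\varepsilon_\alpha$ with $\varepsilon<n$ are pairwise distinct, and those with $\varepsilon\ge n$ do not depend on α.
- For some $\tau_0\in a$, the restrictions $t_\varepsilon=f^\varepsilon_\alpha{\restriction}\tau_0$ ($\varepsilon<m$) are distinct and do not depend on α.

Put $U_\varepsilon=\{g\in L:g{\restriction}\tau_0=t_\varepsilon\}$. The set $Z(f^\varepsilon_\alpha)\setminus U_\varepsilon$ does not depend on α, and it contains or misses each $U_\delta$ with $\delta\ne\varepsilon$. Hence $x_\alpha$ is independent of α outside $\bigcup_{\varepsilon<n}U_\varepsilon$. Moreover, for each $\varepsilon<n$, one of the following holds for all α:

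1. $x_\alpha\cap U_\varepsilon$ is a fixed set;
2. $x_\alpha\cap U_\varepsilon=U_\varepsilon\cap Z(f^\varepsilon_\alpha)$;
3. $x_\alpha\cap U_\varepsilon=U_\varepsilon\setminus Z(f^\varepsilon_\alpha)$.

Since the $x_\alpha$ are distinct, some $\varepsilon^*<n$ is of type 2 or 3. Apply Step 3 of §3 with $\eta=n$ and with $u$ the set of indices of type 2.

Choosing $\tau\in E$ gives $\alpha<\beta$ with $x_\alpha\subseteq x_\beta$. Choosing $\tau\notin E$ gives $\alpha<\beta$ for which $f^{\varepsilon^*}_\alpha$ and $f^{\varepsilon^*}_\beta$ are $\sqsubseteq$-incomparable. One of these two points then lies in $x_\alpha\setminus x_\beta$ and the other in $x_\beta\setminus x_\alpha$. So the $x_\alpha$ include both a comparable pair and an incomparable pair. ∎
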